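# Diffusion-influenced reactions in open systems: a uniform-in-time macroscopic limit and its logarithmic boundary correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of open reaction-diffusion systems rely on the consistency between a particle model coupled to reservoirs and a boundary value problem for the concentrations. For the chemical diffusion master equation, del Razo and Kostré obtained this connection formally for particles that do not react with each other. In this work, we prove it for arbitrary networks of pair annihilation reactions in the diffusion-influenced regime, in smooth bounded three-dimensional domains with reservoirs and reactive walls. We also determine the leading error. If $\varepsilon$ is the reaction radius and $\delta$ the width of the reservoir layer, the rescaled mean concentration equals $u+\varepsilon\log(1/\varepsilon)\,w+O(\varepsilon+\delta)$, uniformly in space and time, including the nonequilibrium steady state. Here $u$ solves the mass-action equations, and $w$ solves their linearization with an explicit quadratic flux through the walls. The logarithm appears because the effective rate constant varies with the inverse distance to the boundary. No smallness of the rescaled concentrations or reaction strengths is assumed.

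## I. Introduction

Reacting particles in a cell or a simulation box meet two kinds of boundaries. Walls reflect or absorb them, and reservoirs exchange them with an environment. At the macroscopic level, these boundaries become the Robin and Dirichlet conditions of the theory of Smoluchowski, Collins and Kimball [3]. At the particle level, the system is described by the chemical diffusion master equation (CDME), which goes back to Doi [2]. A multiscale method needs to know both that the two descriptions agree and how large their discrepancy is.

Del Razo and Kostré [1] represented a reservoir within the CDME by creation and degradation in a thin layer. Their main result recovers the Smoluchowski boundary value problem from this representation. The derivation is formal, and it concerns independent particles in a spherical shell. For pair reactions, they close the equations by neglecting covariances, which yields the bare reaction rate. They leave open whether the diffusion-influenced rate of Erban and Chapman [4] can be obtained analytically from the CDME.

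Without boundaries, the leading-order answer is known. Lang and Nguyen [5] and Sznitman [6] treated Brownian spheres reacting on contact, and Hammond and Rezakhanlou [7] derived the effective rate for finite reactivities. These theorems concern unbounded space and fixed time intervals. In scalings where the bare rate survives, there are limit theorems and fluctuation corrections for annihilation on an interval [8], annihilation through a membrane [9] and nonlocal mean-field models [10].

Corrections to the diffusion-influenced rate have mostly been studied with physical methods. In the bulk, they are predicted to scale as the square root of the volume fraction [11]. Richardson and Kafri [12] found a density excess near a reflecting wall in two dimensions and below. For a single fixed trap, the correction due to a wall is known to grow as the inverse distance to it [13].

In this work, we prove the macroscopic limit of the open system with pair reactions, uniformly in time, and compute its first correction. The volume fraction is of order $\varepsilon^2$, so the bulk theory suggests an error of order $\varepsilon$. We show that the boundaries produce a larger error, of order $\varepsilon\log(1/\varepsilon)$, and we find its coefficient for each combination of walls and reservoirs. To our knowledge, neither the uniform error bound nor this correction has been established for the many-particle system.

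The main tool is a pointwise factorization of the correlation functions that holds for all times. Its proof combines the Poincaré inequality for Poisson processes [16] with two ideas from lattice systems. One is to justify a rate equation through a variance bound [14]. The other is to follow the discrepancy between two coupled annihilating systems [15].

Section II defines the particle model. Section III states the main result and illustrates it with three examples. Section IV derives it from the factorization and from some one-particle estimates, which are proved in Appendices A and B.

## II. Open annihilation networks at the particle level

### A. Reactions, walls and reservoirs

Let $\mathbb X\subset\mathbb R^3$ be a bounded connected domain with smooth boundary and outward normal $\nu$, and let $d(x)$ be the distance to $\partial\mathbb X$. Particles of species $A_1,\dots,A_J$ perform reflected Brownian motions with generators $D_i\Delta$, where $D_i>0$. We write $\xi=(i,x)$ for the state of a particle. Integrals over $\xi$ include the sum over species.

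Two particles in states $\xi=(i,x)$ and $\zeta=(j,y)$ undergo the reaction $A_i+A_j\to\emptyset$ with rate
$$
\lambda(\xi,\zeta)=\varepsilon^{-2}V_{ij}\big((x-y)/\varepsilon\big). \tag{1}
$$
The functions $V_{ij}=V_{ji}\ge0$ are bounded, radial and supported in the unit ball. Concentrations will be of order $1/\varepsilon$. An encounter then leads to a reaction with probability of order one, and each particle has of order one encounters per unit time.

For each species, we split $\partial\mathbb X=\Gamma_i\cup\Sigma_i$. The reservoir boundary $\Gamma_i$ is a nonempty union of connected components of $\partial\mathbb X$. The wall $\Sigma_i$ is the rest, and it may be empty. The wall absorbs with a smooth reactivity $\kappa_i\ge0$. The reservoir acts through the degradation and creation rates of [1],
$$
\lambda^i_{\rm out}(x)=\frac{D_i}{\delta^2}\,\mathbf 1\{\operatorname{dist}(x,\Gamma_i)<\delta\},\qquad \lambda^i_{\rm in}(x)=\frac{g_i(x)}{\varepsilon}\,\lambda^i_{\rm out}(x). \tag{2}
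$$
A single particle thus has generator $\mathcal A_i=D_i\Delta-\lambda^i_{\rm out}$, with boundary conditions $\partial_\nu=0$ on $\Gamma_i$ and $D_i\partial_\nu+\kappa_i=0$ on $\Sigma_i$. We denote its symmetric transition density by $p^i_s(x,y)$.

The initial configuration is Poisson with intensities $u_i^0/\varepsilon$. We assume that $g_i,u_i^0\in C^2(\overline{\mathbb X})$ take values in $[0,M]$, and that $u^0$ satisfies the boundary conditions in (7) below.

Throughout, $C$ and $\beta$ denote positive constants that may change from line to line. They, and the constants in $O(\cdot)$, depend only on the fixed data and never on $\varepsilon$, $\delta$ or time. Bounds on densities hold almost everywhere.

### B. Correlation functions

If $\rho_n$ are the densities of the CDME, the rescaled correlation functions are
$$
f_n(t,\xi^{(n)})=\varepsilon^n\sum_{m\ge0}\frac{(n+m)!}{m!}\int\rho_{n+m}(t,\xi^{(n)},\zeta^{(m)})\,d\zeta^{(m)} . \tag{3}
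$$
The system without pair reactions is Poisson, with intensity at most $M/\varepsilon$ by the maximum principle. Pair reactions only remove particles, so $0\le f_n\le M^n$. Dynkin's formula gives, in mild form, the hierarchy
$$
\begin{aligned}
\partial_tf_n={}&\sum_{k}\Big[\mathcal A^{(k)}f_n+(g\lambda_{\rm out})(\xi_k)f_{n-1}(\xi^{(n)}_{\setminus k})\Big]-\sum_{k<l}\lambda(\xi_k,\xi_l)f_n\\
&-\frac1\varepsilon\sum_k\int\lambda(\xi_k,\zeta)f_{n+1}(\xi^{(n)},\zeta)\,d\zeta ,
\end{aligned} \tag{4}
$$
where $\mathcal A^{(k)}$ acts on $\xi_k$. In particular, the mean concentration $c_i(t,x)=f_1(t,(i,x))$ satisfies
$$
\partial_tc_i=\mathcal A_ic_i+g_i\lambda^i_{\rm out}-\sum_jr_{ij},\qquad r_{ij}(t,x)=\frac1\varepsilon\int_{\mathbb X}(\lambda f_2)\big((i,x),(j,y)\big)\,dy . \tag{5}
$$
The function $r_{ij}$ is the local rate at which $A_i$ is lost through reactions with $A_j$. It is bounded by a constant.

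## III. The macroscopic description and its boundary correction

### A. Main result

Put $\bar D_{ij}=D_i+D_j$. Following [7], let $\varphi_{ij}$ be the bounded solution in $\mathbb R^3$ of
$$
\bar D_{ij}\Delta\varphi_{ij}=V_{ij}\varphi_{ij},\qquad \varphi_{ij}(x)\to1\quad\text{as }|x|\to\infty. \tag{6}
$$
Then $0<\varphi_{ij}\le1$, and $\varphi_{ij}(x)=1-a_{ij}/|x|$ for $|x|\ge1$. The effective rate constant is $k_{ij}=\int V_{ij}\varphi_{ij}=4\pi\bar D_{ij}a_{ij}$. The macroscopic model is
$$
\partial_tu_i=D_i\Delta u_i-\sum_jk_{ij}u_iu_j,\qquad u_i=g_i\ \text{ on }\Gamma_i,\qquad (D_i\partial_\nu+\kappa_i)u_i=0\ \text{ on }\Sigma_i, \tag{7}
$$
with $u(0)=u^0$. Its solution is global and satisfies $0\le u_i\le M$.

The influence of a boundary on the reaction $A_i+A_j$ is measured by the symmetric coefficient
$$
\chi_{ij}=\begin{cases}+1&\text{on }\Gamma_i\cap\Gamma_j,\\ -1&\text{on }\Sigma_i\cap\Sigma_j,\\ \frac2\pi(\cos\vartheta_{ij}-\vartheta_{ij})&\text{on }\Sigma_i\cap\Gamma_j,\end{cases}\qquad \vartheta_{ij}=\arcsin\frac{D_i-D_j}{D_i+D_j}. \tag{8}
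$$
Fix $d_0>0$ such that $d$ is smooth on $\{d\le3d_0\}$ and distinct boundary components are at least $10d_0$ apart. We extend $\chi_{ij}$ smoothly to $\mathbb X$, locally constant on $\{d\le d_0\}$ and zero on $\{d\ge2d_0\}$. With $\ell=\varepsilon+\delta$ and $\varrho(x)=d(x)+\ell$, define
$$
\theta_{ij}(x)=\frac{\varepsilon a_{ij}\chi_{ij}(x)}{2\varrho(x)},\qquad \mathcal E(t,x)=\frac{\ell}{\varrho^{3/4}}+\Big(\frac\ell\varrho\Big)^{5/4}+\frac{\varepsilon}{\sqrt{t+\varepsilon^2}} . \tag{9}
$$
The first two terms of $\mathcal E$ have spatial integral $O(\ell)$, whereas the integral of $\varepsilon/\varrho$ is of order $\varepsilon\log(1/\ell)$.

Finally, set
$$
(B_uz)_i=\sum_jk_{ij}(u_jz_i+u_iz_j),\qquad \Theta_i=\frac12\sum_jk_{ij}a_{ij}\chi_{ij}u_iu_j , \tag{10}
$$
and let $w$ be the weak solution, with $w(0)=0$, of
$$
\partial_tw_i=D_i\Delta w_i-(B_uw)_i,\qquad w_i=0\ \text{ on }\Gamma_i,\qquad (D_i\partial_\nu+\kappa_i)w_i=-\Theta_i\ \text{ on }\Sigma_i . \tag{11}
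$$
Neither $u$ nor $w$ depends on $\varepsilon$ or $\delta$.

**Theorem 1.** *There is $\ell_0>0$ such that the following statements hold for all $\varepsilon,\delta>0$ with $\varepsilon+\delta\le\ell_0$, uniformly in $t\ge0$ and $x\in\mathbb X$.*

*(a) The local reaction rate is*
$$
r_{ij}=k_{ij}\,c_ic_j\,(1+\theta_{ij})+O(\mathcal E). \tag{12}
$$

*(b) The mean concentration is*
$$
c_i=u_i+\varepsilon\log(1/\varepsilon)\,w_i+O(\varepsilon+\delta). \tag{13}
$$

*(c) The total reaction rate is*
$$
\begin{aligned}
\int_{\mathbb X}r_{ij}={}&k_{ij}\int_{\mathbb X}u_iu_j+k_{ij}\,\varepsilon\log\frac1\varepsilon\left[\int_{\mathbb X}(u_iw_j+u_jw_i)+\frac{a_{ij}}2\int_{\partial\mathbb X}\chi_{ij}u_iu_j\,dS\right]\\
&+O\Big(\varepsilon+\delta+\frac{\varepsilon}{\sqrt{t+\varepsilon^2}}\Big).
\end{aligned} \tag{14}
$$

*(d) For every square-integrable $\phi$, the sum over the particles present at time $t$ satisfies*
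$$
\operatorname{Var}\Big(\varepsilon\sum_\xi\phi(\xi)\Big)\le C\varepsilon\|\phi\|_{L^2}^2 . \tag{15}
$$

*The particle system has a unique stationary law. Statements (a)–(d) hold for it with $t=\infty$, where $u$ and $w$ are the steady states of (7) and (11).*

### B. Three examples

**Independent particles.** If all $V_{ij}$ vanish, then $w=0$ and $c$ does not depend on $\varepsilon$. Hence $|c-u|\le C\delta$ for all times. In a spherical shell, this is the main result of [1], now with an error bound.

**Mutual annihilation.** Consider $A+A\to\emptyset$ with Doi's rate $V=V_0\mathbf 1_{|x|\le1}$. Solving (6) gives
$$
k=8\pi Da,\qquad a=1-\sqrt{2D/V_0}\,\tanh\sqrt{V_0/2D}. \tag{16}
$$
This is the rate of [4] with relative diffusion coefficient $2D$. By (12), its local value at distance $d$ from a reservoir is enhanced by the factor $1+\varepsilon a/2d$. Near a wall it is reduced by the factor $1-\varepsilon a/2d$. On the macroscopic scale, the reduction acts as an additional influx through the wall,
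$$
4\pi Da^2\,\varepsilon\log(1/\varepsilon)\,u^2 . \tag{17}
$$

Suppose $\delta=O(\varepsilon)$ and $g\not\equiv0$ on $\Gamma$. If there is a wall, the strong maximum principle gives $w>0$ in $\mathbb X$ for $t>0$. The error of the classical model (7) is then *exactly* of order $\varepsilon\log(1/\varepsilon)$. If the whole boundary is a reservoir, then $w=0$ and the concentration is accurate to $O(\varepsilon)$. Even so, at each fixed $t>0$ the total loss rate exceeds $k\int u^2$ by
$$
4\pi Da^2\,\varepsilon\log(1/\varepsilon)\int_{\partial\mathbb X}g^2\,dS+O(\varepsilon).
$$

**A semipermeable boundary.** Consider $A+B\to\emptyset$ near a boundary that reflects $A$ and exchanges $B$ with a reservoir. The coefficient $\chi_{AB}$ decreases from $1$ to $-1$ as $D_A/D_B$ increases from $0$ to $\infty$, and it equals $2/\pi$ when $D_A=D_B$. The same boundary can therefore speed up or slow down the reaction, depending on the mobilities.

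## IV. From the hierarchy to the boundary value problem

### A. Two ingredients

Let $q^i_s$ be the heat kernel of $D_i\Delta$ in $\mathbb R^3$. Let $G_s$ be a heat kernel with a sufficiently large fixed diffusion coefficient. We will often use that $\lambda(\xi,\zeta)\le C\varepsilon G_{\varepsilon^2}(x-y)$. Let $p^{i,0}_s$ be the kernel of $D_i\Delta$ with the homogeneous version of the boundary conditions in (7). Kernels are extended by zero outside their domains.

For $x$ with $d(x)\le d_0$, let $x_0$ be the nearest boundary point. Let $\mathbb H\ni x$ be the half-space tangent to $\partial\mathbb X$ at $x_0$, and let $y^*$ be the mirror image of $y$ in $\partial\mathbb H$. Put $\varsigma_i=1$ if $x_0\in\Sigma_i$ and $\varsigma_i=-1$ if $x_0\in\Gamma_i$. The corresponding half-space kernel is
$$
h^i_s(y,z)=\big[q^i_s(y-z)+\varsigma_iq^i_s(y^*-z)\big]\mathbf 1_{\mathbb H}(z).
$$

**Lemma 2.** *For small $\ell$, the following hold.*

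*(i) For $p=p^i$ and $p=p^{i,0}$, there is a constant $p_*>0$ such that*
$$
\int p_1(x,y)\,dy\le1-p_*,\qquad p_s(x,y)\le Ce^{-\beta s}G_s(x-y). \tag{18}
$$

*(ii) For every nonincreasing $\psi\ge0$,*
$$
\int_{\partial\mathbb X}G_s(x-z)\,dS_z\le\frac C{\sqrt s},\qquad \int_{\mathbb X}G_s(x-z)\,\psi(d(z))\,dz\le\frac C{\sqrt s}\int_0^\infty\psi . \tag{19}
$$

*(iii) Let $d=d(x)\ge4\ell$ and $|y-x|\le d/4$. Then*
$$
\|p^i_s(y,\cdot)-q^i_s(y-\cdot)\|_{L^1}\le Ce^{-d^2/Cs}. \tag{20}
$$
*If also $d\le d_0$, then (20) holds with $h^i$ in place of $p^i$, and*
$$
\|p^i_s(y,\cdot)-h^i_s(y,\cdot)\|_{L^1}\le C\big(s^{1/8}+\delta^{1/4}s^{-1/8}\big)e^{-d^2/Cs}. \tag{21}
$$

*(iv) Let $\tilde c_i$ solve $\partial_t\tilde c_i=D_i\Delta\tilde c_i-\sum_jr_{ij}$ with the initial and boundary data of $u_i$. On every unit time interval, $\tilde c$ and $u$ are bounded by $C$ in the parabolic spaces $W^{2,1}_{12}$ and $C^{3/2,3/4}$. Moreover, $|c-\tilde c|\le C\delta$.*

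The second ingredient replaces the assumption of negligible covariances.

**Proposition 3.** *For $n\ge2$ and all $t\ge0$,*
$$
\big|f_n(\xi_1,\dots,\xi_n)-f_1(\xi_1)f_{n-1}(\xi_2,\dots,\xi_n)\big|\le C_n\sum_{l=2}^n\frac{\varepsilon}{|x_1-x_l|+\varepsilon}. \tag{22}
$$

The variance in (15) equals $\varepsilon\int\phi^2f_1+\iint(\phi\otimes\phi)(f_2-f_1\otimes f_1)$. Statement (d) therefore follows from (22) and Schur's test.

### B. The pair density in the reactive region

We now prove (a). Fix the species $i,j$ and drop these indices from $a,k,\chi,\theta,\vartheta$ and $\bar D$.

**Reduction to two particles.** Subtract the equation for $f_1\otimes f_1$ from (4) with $n=2$. The creation terms cancel, leaving
$$
(\partial_t-\mathcal A^{(1)}-\mathcal A^{(2)})(f_2-f_1\otimes f_1)=-\lambda f_2+S,
$$
where
$$
S=-\frac1\varepsilon\int\lambda(\xi_2,\zeta)\big[f_3(\xi_1,\xi_2,\zeta)-f_1(\xi_1)f_2(\xi_2,\zeta)\big]d\zeta+(1\leftrightarrow2).
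$$
By (22), $|S|\le C\varepsilon/|x_1-x_2|$. By (18), its Duhamel integral is at most $C\varepsilon\int_0^\infty e^{-\beta s}s^{-1/2}ds\le C\varepsilon$.

Define $m=\tilde c_i\tilde c_j$ and
$$
\mathcal KF(t,x,y)=\int_0^t\!\!\iint p^i_s(x,z)\,p^j_s(y,z')\,\lambda(z,z')\,F(t-s,z,z')\,dz\,dz'\,ds .
$$
This operator only involves the values of $F$ in the reactive region $|z-z'|\le\varepsilon$. From now on, we take $|x-y|\le\varepsilon$. Lemma 2(iv) gives $c_i(t,x)c_j(t,y)=m(t,x)+O(\ell)$, so
$$
f_2+\mathcal Kf_2=m(t,x)+O(\ell). \tag{23}
$$

**Stability of (23).** If $|F(t,z,z')|\le F_0(t,z)$, then (18) gives
$$
|\mathcal KF|\le C\int_0^t\frac{\varepsilon\,e^{-\beta s}}{(s+\varepsilon^2)^{3/2}}\int_{\mathbb X}G_s(x-z)F_0(t-s,z)\,dz\,ds . \tag{24}
$$
The time weight has integral at most $2$.

Write $\varrho=\varrho(x)$. On the set $\{\varrho(z)<\varrho/2\}$ we have $G_s(x-z)\le Ce^{-\varrho^2/Cs}G_{2s}(x-z)$. If $F_0=\psi(\varrho(z))$ with $\psi$ nonincreasing, then by (19) this set contributes to (24) at most
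$$
C\varepsilon\varrho^{-2}\int_\ell^\varrho\psi . \tag{25}
$$
Its complement contributes at most $C\psi(\varrho/2)$. These bounds control the first two terms of $\mathcal E$. For the third term, split the time integral at $t/2$. We obtain $\mathcal K\mathcal E\le C\mathcal E$.

Now suppose that $e$ is bounded and $e+\mathcal Ke=R$. Then
$$
(\partial_t-\mathcal A^{(1)}-\mathcal A^{(2)}+\lambda)\,\mathcal Ke=\lambda R .
$$
Since $\lambda\ge0$, this gives $|\mathcal Ke|\le\mathcal K|R|$. Hence $R=O(\mathcal E)$ implies $e=O(\mathcal E)$, and it suffices to solve (23) up to an error $O(\mathcal E)$.

**An approximate solution.** Write $\varphi$ for the pair function $\varphi_{ij}((x-y)/\varepsilon)$, and take
$$
F(t,x,y)=\varphi\;m(t,x)\,\big(1+\theta(x)\big).
$$
We claim that, for $d=d(x)\ge4\ell$,
$$
\mathcal K[\varphi]=1-\varphi-\theta(x)+O(\mathcal E), \tag{26}
$$
$$
\mathcal K\big[\varphi\,(m-m(t,x))\big]=O(\mathcal E), \tag{27}
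$$
$$
\mathcal K\big[\,|\theta-\theta(x)|\,\big]=O(\mathcal E). \tag{28}
$$
Inside $\mathcal K$, the functions $m$ and $\theta$ are evaluated at the first particle, while $m(t,x)$ and $\theta(x)$ are held fixed.

Granting these estimates,
$$
F+\mathcal KF=m(1+\theta)(1-\theta)+O(\mathcal E)=m+O(\mathcal E).
$$
For $d<4\ell$ the same conclusion is trivial, because $\mathcal E\ge1/C$ there and all terms are bounded. Thus $f_2=F+O(\mathcal E)$. Substituting this into (5), and using $\int\lambda\varphi\,dy=\varepsilon k$ for $d\ge\varepsilon$, proves (12).

**Proof of (28).** Where $\varrho(z)\ge\varrho/2$, we have
$$
|\theta(z)-\theta(x)|\le C\varepsilon\min\big(\varrho^{-1},\varrho^{-2}|z-x|\big)\le C\varepsilon\varrho^{-3/2}|z-x|^{1/2}.
$$
By (24), this region contributes $C(\varepsilon/\varrho)^{3/2}$. Elsewhere the difference is at most $C\varepsilon/\varrho(z)$, and (25) gives $C(\varepsilon/\varrho)^2\log(\varrho/\ell)$. Both contributions are $O(\mathcal E)$.

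**Proof of (27).** By Lemma 2(iv),
$$
m(t-s,z)-m(t,x)=\nabla m(t,x)\cdot(z-x)+O\big(|z-x|^{3/2}+s^{3/4}\big).
$$
The remainder contributes $O(\varepsilon)$ by (24). For the linear term, times $s\ge d^2$ contribute $O(\varepsilon(1+|\log d|))$, which is $O(\mathcal E)$.

For $s\le d^2$, replace $p^i,p^j$ by $q^i,q^j$. By (18), (20) and the Cauchy–Schwarz inequality, the error is at most
$$
C\varepsilon\int_0^{d^2}s^{-1}e^{-d^2/Cs}\,ds\le C\varepsilon .
$$
Under the product of the two Gaussians, the conditional mean of $z-x$ given $z-z'$ is $(D_i/\bar D)(z-z'-x+y)$. On the reactive region its length is at most $2\varepsilon$. The remaining integral is therefore $O(\varepsilon)$.

**Proof of (26).** Extending the time integral to infinity costs $O(\varepsilon/\sqrt{t+\varepsilon^2})$. With the free kernels $q^i,q^j$, the extended integral equals $1-\varphi$ by (6). If $d>d_0$, then (20) shows that using the free kernels costs $O(\varepsilon)$. Since $\theta(x)=O(\varepsilon)$ there, (26) follows in this case.

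Let $4\ell\le d\le d_0$, and replace $p^i,p^j$ by $h^i,h^j$, one at a time. All these kernels are bounded by $Cs^{-3/2}$. By (21), the error is at most
$$
C\varepsilon\int_0^\infty s^{-3/2}\big(s^{1/8}+\delta^{1/4}s^{-1/8}\big)e^{-d^2/Cs}ds\le C\varepsilon\big(d^{-3/4}+\delta^{1/4}d^{-5/4}\big)\le C\mathcal E .
$$
The difference between the half-space and free integrals is $\int(\lambda\varphi)(\eta)\int_0^\infty I_s(y,\eta)\,ds\,d\eta$, where $\eta=z-z'$ and
$$
I_s(y,\eta)=\int\Big[h^i_s(x,z)h^j_s(y,z-\eta)-q^i_s(x-z)q^j_s(y-z+\eta)\Big]dz .
$$
Lemma 2(iii) gives $|I_s|\le Cs^{-3/2}e^{-d^2/Cs}$. Shifting either argument of $h^j_s$ or $q^j_s$ by at most $\varepsilon$ changes it in $L^1$ by at most $C\varepsilon/\sqrt s$. Hence $|I_s(y,\eta)-I_s(x,0)|\le C\varepsilon s^{-2}$. The geometric mean of these two bounds shows that replacing $I_s(y,\eta)$ by $I_s(x,0)$ costs $O((\varepsilon/d)^{3/2})$.

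It remains to integrate $I_s(x,0)$. The tangential directions give a factor $(4\pi\bar Ds)^{-1}$. In the normal direction, two one-dimensional heat kernels centered at $b$ and $b'$ have a product whose integral over $(0,\infty)$ is
$$
\frac{e^{-(b-b')^2/4\bar Ds}}{2\sqrt{4\pi\bar Ds}}\left[1+\operatorname{erf}\frac{D_jb+D_ib'}{\sqrt{4D_iD_j\bar Ds}}\right].
$$
We add the four terms with $b,b'=\pm d$, subtract the free term, and substitute $\tau=d/\sqrt{\bar Ds}$. This gives
$$
\begin{aligned}
\int_0^\infty I_s(x,0)\,ds&=\frac1{8\pi^{3/2}\bar Dd}\int_0^\infty\Big\{e^{-\tau^2}\big[\varsigma_i+\varsigma_j+(\varsigma_i-\varsigma_j)\operatorname{erf}(\tau\tan\vartheta)\big]-(1-\varsigma_i\varsigma_j)\operatorname{erfc}\frac{\tau}{\cos\vartheta}\Big\}d\tau\\
&=\frac1{8\pi\bar Dd}\Big[\frac{\varsigma_i+\varsigma_j}2+\frac{\varsigma_i-\varsigma_j}\pi\,\vartheta-\frac{1-\varsigma_i\varsigma_j}\pi\cos\vartheta\Big]=-\frac{\chi}{8\pi\bar Dd}.
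\end{aligned}
$$
Here we used $\int_0^\infty e^{-\tau^2}\operatorname{erf}(\tau\tan\vartheta)\,d\tau=\vartheta/\sqrt\pi$ and $\int_0^\infty\operatorname{erfc}=1/\sqrt\pi$. Multiplying by $\int\lambda\varphi=4\pi\bar Da\varepsilon$ yields $-\varepsilon a\chi/2d=-\theta(x)+O(\mathcal E)$. This proves (26) and completes (a).

### C. The mean concentration

We first show that the linearized problem is stable for all times.

**Lemma 4.** *Let $0\le\bar u_i\le M$ be measurable. The propagator of $\partial_tz_i=D_i\Delta z_i-(B_{\bar u}z)_i$, with the homogeneous boundary conditions of (7), satisfies*
$$
\|\mathcal T(t,s)\|_{L^\infty\to L^\infty}\le Ce^{-\beta(t-s)}.
$$

*Proof.* Let $\Lambda=M\max_i\sum_jk_{ij}$ and $Q=\Lambda-B_{\bar u}$. Since $k_{ij}$ is symmetric,
$$
\sum_i|(Qz)_i|\le\sum_i\Big(\Lambda-\sum_jk_{ij}\bar u_j\Big)|z_i|+\sum_{i,j}k_{ij}\bar u_i|z_j|=\Lambda\sum_i|z_i| .
$$
Expand the propagator in powers of $Q$. By (18),
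$$
\|\mathcal T(s+1,s)\|_{L^1\to L^1}\le e^{-\Lambda}\Big[1-p_*+\sum_{n\ge1}\frac{\Lambda^n}{n!}\Big]=1-p_*e^{-\Lambda}.
$$
For $\tau\le1$, the same expansion bounds the kernel of $\mathcal T(s+\tau,s)$ by $CG_\tau$. The propagator is therefore bounded on $L^\infty$ for short times, and it maps $L^1$ to $L^\infty$ in unit time. Since $\mathbb X$ is bounded, the claim follows. ∎

Suppose $z$ solves this linear equation with an added source $S$ and with inhomogeneous data. Let $z^0$ solve the same problem without the term $B_{\bar u}$. Then $z=z^0-\int_0^t\mathcal T(t,s)B_{\bar u}z^0\,ds$. The maximum principle, (18) and (19) give
$$
\|z\|_\infty\le C\big(\|\mathcal G|S|\|_\infty+\|\text{initial, Dirichlet and Robin data}\|_\infty\big), \tag{29}
$$
where $\mathcal G$ is the Duhamel operator of $p^{i,0}$ and the norms range over all times. In particular, $w$ is bounded. With $L=\log(1/\ell)$, estimates (18) and (19) also give
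$$
\mathcal G\mathcal E\le C\ell,\qquad \mathcal G[1/\varrho]\le CL . \tag{30}
$$

Take $z=\tilde c-u$ and $\bar u=(c+u)/2$. By (12) and Lemma 2(iv),
$$
\partial_tz_i-D_i\Delta z_i+(B_{\bar u}z)_i=-\sum_jk_{ij}c_ic_j\theta_{ij}+O(\mathcal E),
$$
with zero initial and boundary data. Hence (29) and (30) give $|c-u|\le C\ell L$.

We insert this bound back into the equation. The resulting errors are of order $\ell^2L^2$ and $\ell^2L/\varrho$, and both are $O(\mathcal E)$. Thus
$$
\partial_tz_i-D_i\Delta z_i+(B_uz)_i=-\varepsilon\,\Theta_i/\varrho+O(\mathcal E). \tag{31}
$$

The singular source is removed by the corrector $\omega_i=\varepsilon D_i^{-1}\Theta_i\,\varrho\log\varrho$, which is $O(\varepsilon)$. On the support of $\Theta_i$ we have $|\nabla\varrho|=1$, and $\partial_\nu\varrho=-1$ on the boundary. Therefore
$$
\begin{aligned}
(\partial_t-D_i\Delta)\,\omega_i&=-\varepsilon\,\Theta_i/\varrho+O(\mathcal E)+\varepsilon\,O\big(|\partial_t\Theta_i|+|\Delta\Theta_i|\big)&&\text{in }\mathbb X,\\
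(D_i\partial_\nu+\kappa_i)\,\omega_i&=\varepsilon L\,\Theta_i+O(\varepsilon)&&\text{on }\Sigma_i .
\end{aligned}
$$
By Lemma 2(iv), $\partial_t\Theta_i$ and $\Delta\Theta_i$ are bounded in $L^{12}$ on unit time intervals. Hölder's inequality and (18) show that $\mathcal G$ maps their absolute values to bounded functions.

Now consider $z-\omega-\varepsilon Lw$. By (11) and (31), both the singular source and the logarithmic Robin data cancel. All its remaining data are $O(\varepsilon)$, so (29) bounds it by $C\ell$. Finally,
$$
0\le\varepsilon\log(1/\varepsilon)-\varepsilon L=\varepsilon\log(1+\delta/\varepsilon)\le\delta .
$$
This proves (b).

Since $u$ is uniformly Lipschitz, integration in normal coordinates gives
$$
\int_{\mathbb X}\frac{\chi_{ij}u_iu_j}{\varrho}\,dx=L\int_{\partial\mathbb X}\chi_{ij}u_iu_j\,dS+O(1).
$$
Integrating (12) and using (13) then proves (c).

### D. The steady state

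Fix $\varepsilon$ and $\delta$. The system without pair reactions is an infinite-server queue with finite arrival rate and finite mean lifetime. The times at which it becomes empty are regeneration times for the reacting system as well. The cycles have finite mean and an absolutely continuous length. The law of the reacting system therefore converges in total variation to a unique stationary law. The bounds $f_n\le M^n$ give uniform integrability, so each $f_n(t)$ converges in $L^1$.

For $\tau>0$, the difference $u(\cdot+\tau)-u$ solves the homogeneous equation of Lemma 4. Hence $u(t)$ converges uniformly and exponentially fast. The difference $w(\cdot+\tau)-w$ then solves the linear equation with exponentially decaying source and boundary data. Restarting at time $t/2$ and using Lemma 4 and (29) shows that $w(t)$ converges too. We can thus let $t\to\infty$ in (a)–(d), which completes the proof of Theorem 1. ∎

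### A remark on reactions across the reservoir interface

In [1], reactions with particles inside the reservoir are represented by an extra degradation rate $\hat\lambda_i$. It is obtained by integrating the pair rate against the reservoir concentration. In our scaling, $0\le\hat\lambda_i\le C\mathbf 1\{d\le\varepsilon\}$.

Theorem 1 holds unchanged with such a term. Include it in the kernel $p^i$. All upper bounds persist, and so does the proof of (20). The kernel changes in $L^1$ by at most $Cs$, which is absorbed in (B3) below. In the equation for $\tilde c_i$, add the source $-\hat\lambda_ic_i$, which is bounded and $O(\mathcal E)$. The rest of the proof is the same.

This interface rule therefore does not remove the logarithmic term. It acts within one reaction radius of the boundary, whereas the logarithm accumulates over all distances between $\ell$ and the size of the domain.

## V. Concluding remarks

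We derived the macroscopic boundary value problem for open annihilation networks from the CDME, with the diffusion-influenced rate constants and with estimates that hold for all times. The leading discrepancy between the two scales comes from the boundary. It has order $\varepsilon\log(1/\varepsilon)$, and its coefficient depends on the microscopic pair rates only through $a_{ij}$.

For multiscale simulations, this discrepancy is a property of the particle model itself. It persists when the reservoir layer is refined and when more realizations are averaged. Solving the additional linear problem (11) reduces it to $O(\varepsilon+\delta)$.

The proof uses bounded rate functions, reservoirs that occupy whole boundary components, and reactions without reactive products. The last assumption ensures that a perturbation of the configuration never multiplies. Infection reactions, as in the SIR model of [1], lack this property and are not covered. We also have not computed the coefficient of the $O(\varepsilon)$ term.

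## Appendix A: Factorization of the correlation functions

We use two standard facts about a Poisson process $\eta$ with intensity $\mu$ [16]. The Mecke formula states that, for $\Phi\ge0$,
$$
\mathbb E\sum_{b_1,\dots,b_n\in\eta\ \text{distinct}}\Phi(b,\eta)=\int\mathbb E\,\Phi\big(b,\eta\cup\{b_1,\dots,b_n\}\big)\,\mu^{\otimes n}(db).
$$
The Poincaré inequality, combined with this formula, states that for square-integrable $\Phi$,
$$
\operatorname{Var}\Phi(\eta)\le\mathbb E\sum_{b\in\eta}\big(\Phi(\eta)-\Phi(\eta\setminus b)\big)^2 .
$$

### 1. A representation of $f_n$

We call the system without pair reactions the *free system*. Its trajectories, from birth to removal, form a Poisson process $\Pi$ with intensity $\mathfrak m/\varepsilon$. Under $\mathfrak m$, the one-time densities are at most $M$ and the forward motion has kernel $p$.

Given $\Pi$, each pair of trajectories receives an independent Poisson process of *marks* with intensity $\lambda(\gamma_s,\gamma_s')\,ds$. This intensity is zero unless both trajectories are present. A trajectory is *occupied* at birth. When a mark joins two occupied trajectories, both become permanently vacant. The occupied trajectories realize the reacting system.

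Let $\mathfrak m_{t,\xi}\,d\xi$ be the disintegration of $\mathfrak m$ according to the state at time $t$. By the symmetry of $p$,
$$
\mathfrak m_{t,\xi}(\text{all trajectories})\le M,\qquad \mathfrak m_{t,\xi}(\gamma_s\in d\zeta)\le Mp_{t-s}(\xi,\zeta)\,d\zeta\quad(s<t). \tag{A1}
$$
Let $\Lambda_s(\xi)$ be the sum of $\lambda(\xi,\gamma_s)$ over the occupied trajectories. Define the random variables
$$
U_n(\xi^{(n)})=\int\exp\Big(-\int_0^t\Big[\sum_k\Lambda_s(\gamma^k_s)+\sum_{k<l}\lambda(\gamma^k_s,\gamma^l_s)\Big]ds\Big)\prod_{k=1}^n\mathfrak m_{t,\xi_k}(d\gamma^k).
$$

Add $n$ trajectories, present at time $t$, to $\Pi$. The original system is unaffected until one of them reacts. They are therefore all occupied at time $t$ exactly when no earlier mark joins two of them, or joins one of them to an occupied trajectory of the original system. The Mecke formula gives $f_n=\mathbb EU_n$.

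Using $1-e^{-b}\le b$, (A1) and (18), we find
$$
0\le U_1(\xi_1)U_{n-1}(\xi_2,\dots,\xi_n)-U_n\le C_n\varepsilon\sum_{l\ge2}\int_0^\infty G_{2s+\varepsilon^2}(x_1-x_l)\,ds\le C_n\sum_{l\ge2}\frac{\varepsilon}{|x_1-x_l|+\varepsilon}.
$$
It remains to bound the covariance of $U_1$ and $U_{n-1}$. Since $\mathbb X$ is bounded, Proposition 3 follows from the Cauchy–Schwarz inequality and
$$
\operatorname{Var}U_n\le C_n\varepsilon\qquad\text{uniformly in }t\text{ and }\xi^{(n)}. \tag{A2}
$$

### 2. Defects

Compare the system with a copy in which one trajectory or one mark has been deleted. A trajectory carries a *defect* if it is occupied in exactly one of the two copies. Deleting a trajectory creates one defect, at its birth. Deleting a mark creates two defects or none.

A later mark acts in one of the following ways.

- If it involves no defect, it acts identically in both copies.
- If it joins a defect to a trajectory occupied in both copies, the defect moves to that trajectory. Its former carrier becomes vacant in both copies.
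- If it joins two defects, it removes both or does nothing.
- If it joins a defect to a trajectory vacant in both copies, it does nothing.

A defect also disappears when its carrier ends. Thus defects never multiply, and they never move to a trajectory that has already carried one.

Consequently, each defect follows a *chain*: a sequence of distinct trajectories joined by marks at increasing times. For a defect created by deleting a mark, we regard that mark as the first one in its chain. A given chain corresponds to at most two defects, one from deleting its first trajectory and one from deleting its first mark.

Let $Z_s$ be the position of a defect $Z$. By (A1) and (18), it changes $U_n$ by at most $C_n\sum_kH_{x_k}(Z)$, where
$$
H_x(Z)=\varepsilon\int_0^te^{-\beta(t-s)}G_{t-s+\varepsilon^2}(x-Z_s)\,ds .
$$
Functions of $Z_s$ are set to zero when $Z$ is absent.

Decompose $\operatorname{Var}U_n=\mathbb E\operatorname{Var}(U_n\mid\Pi)+\operatorname{Var}\mathbb E(U_n\mid\Pi)$. Apply the Poincaré inequality to the marks in the first term. In the second term, apply it to $\Pi$ and then use Jensen's inequality. This reduces (A2) to
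$$
\mathbb E\sum_ZH_x(Z)^2\le C\varepsilon, \tag{A3}
$$
where the sum runs over the defects produced by all possible single deletions.

### 3. Crowding

Let $N_s(b)$ be the largest number of free particles at time $s$ in a cube of the grid $b\mathbb Z^3$. Put
$$
W_s=1+N_s(\varepsilon^{1/2})+\varepsilon^{1/4}N_s(\varepsilon^{1/4}).
$$
Let $Y_s$ be $\varepsilon$ times the total number of free particles, so that $Y_s\le CW_s$.

If a point process has factorial moment densities at most $(B/\varepsilon)^n$, then
$$
\mathbb E\,e^{\alpha W}\le C(B,\alpha)\qquad\text{for every }\alpha>0. \tag{A4}
$$
Indeed, a cube of side $b$ contains at least $n$ points with probability at most $(JBb^3/\varepsilon)^n/n!$. For $n\ge3$, a union bound gives
$$
\mathbb P\big(N(\varepsilon^{1/2})\ge n\big)\le C(JB)^n/n! .
$$
For $y\ge\max(1,e^2JB)$, it gives
$$
\mathbb P\big(\varepsilon^{1/4}N(\varepsilon^{1/4})\ge y\big)\le C\varepsilon^{-3/4}(eJB/y)^{y\varepsilon^{-1/4}}\le C(eJB/y)^y .
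$$
Both tails are superexponential, which proves (A4).

Let $\mathcal F_s$ be the history of trajectories and marks up to time $s$. Given $\mathcal F_s$, the existing free particles move independently, and new ones form an independent Poisson process. Conditional expectations of nonnegative sums over distinct trajectories are thus bounded by integrals against products of the conditional intensity.

The conditional density at time $s+\tau$ satisfies
$$
\mu_\tau(\zeta)\le\frac M\varepsilon+\sum_{\gamma\text{ present at }s}p_\tau(\gamma_s,\zeta).
$$
Let $R(\tau)=\sup_\xi\int\lambda(\xi,\zeta)\mu_\tau(\zeta)\,d\zeta$. We claim that
$$
\int_0^1R(\tau)\,d\tau\le CW_s,\qquad \mu_\tau\le\frac{C(1+Y_s)}\varepsilon\quad\text{for }\tau\ge\tfrac12 . \tag{A5}
$$
The second bound follows from (18). For the first, summing a Gaussian over cubes of side $b$ gives
$$
R(\tau)\le C+C\varepsilon N_s(b)\big[(\tau+\varepsilon^2)^{-3/2}+b^{-3}\big].
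$$
Take $b=\varepsilon^{1/2}$ for $\tau\le\varepsilon$ and $b=\varepsilon^{1/4}$ for $\tau>\varepsilon$, and integrate.

### 4. Counting defects

Fix $T\ge2$ such that a free particle survives for time $T$ with probability at most $1/2$.

**Recently created defects.** Consider the defects created in an interval $I$ of length at most $T$. Bound the sum over them by twice the sum over chains, and apply the Mecke formula to the marks and then to the trajectories. The following factors appear.

- The first trajectory contributes a density at most $M/\varepsilon$, at the first time it is examined.
- Each mark contributes a time integral and a kernel $\lambda M/\varepsilon\le CG_{\varepsilon^2}$.
- Each stretch along a trajectory contributes a kernel $p\le CG$.

The times of the marks are ordered, which provides the factorials below. For $s\le s'$ in $\overline I$ and $\phi,\psi\ge0$, we obtain
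$$
\mathbb E\sum_Z\phi(Z_s)\psi(Z_{s'})\le\frac C\varepsilon\sum_{n\ge0}\frac{C^n}{n!}\iint\phi(z)\,G_{s'-s+n\varepsilon^2}(z-z')\,\psi(z')\,dz\,dz' . \tag{A6}
$$
Here $n$ counts the marks between $s$ and $s'$. The marks before $s$ have been summed into the prefactor.

Let $\mathcal N_I$ be the number of these defects present at the end of $I$. Adding $n+1$ trajectories increases $W_\tau$ by at most $2(n+1)$. The same calculation, together with (A4), gives for every time $\tau$
$$
\mathbb E\big[\mathcal N_I\,e^{\alpha W_\tau}\big]\le\frac C\varepsilon\sum_{n\ge0}\frac{C^ne^{2\alpha(n+1)}}{n!}\,\mathbb E\,e^{\alpha W_\tau}\le\frac{C_\alpha}\varepsilon . \tag{A7}
$$

**Loss of old defects.** Consider a defect present at time $s+1$, and condition on $\mathcal F_{s+1}$. Its carrier ends within unit time with probability at least $p_*$. Given also the future of that carrier, Jensen's inequality and (A5) show that it receives no mark during this unit of time with probability at least $e^{-CW_{s+1}}$. If both events occur, the defect disappears.

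By the choice of $T$, there is a constant $C_0>0$ such that
$$
\mathbb E[Y_{s+T}\mid\mathcal F_s]\le Y_s/2+C_0 .
$$
On $\{Y_s\le4C_0\}$, estimates (A4) and (A5) give $\mathbb E[W_{s+1}\mid\mathcal F_s]\le C$. Another use of Jensen's inequality shows that, on this event, a defect present at time $s$ has disappeared by time $s+T$ with conditional probability at least some constant $\pi_0>0$.

We now use a weighted drift estimate, as in the proof of Harris' theorem in [17]. Let $b_0=\pi_0/2C_0$. For a defect $Z$ present at time $s$,
$$
\mathbb E\big[\mathbf 1\{Z\text{ present at }s+T\}\,(1+b_0Y_{s+T})\mid\mathcal F_s\big]\le\begin{cases}1-\pi_0/2+b_0Y_s/2,&Y_s\le4C_0,\\ 1+3b_0Y_s/4,&Y_s>4C_0.\end{cases}
$$
In both cases, the right-hand side is at most $\sigma(1+b_0Y_s)$ for a constant $\sigma<1$.

Fix $s$ and let $I_n=(s-(n+1)T,\,s-nT]\cap[0,\infty)$. Let $\mathcal N_n'\le\mathcal N_{I_n}$ count the defects created in $I_n$ and still present at time $s$. Iterating the drift estimate and using (A7) gives $\mathbb E\mathcal N_n'\le C\sigma^n/\varepsilon$. By the Cauchy–Schwarz inequality and (A7),
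$$
\mathbb E\big[\mathcal N_n'e^{\alpha W_s}\big]\le\big(\mathbb E\mathcal N_n'\big)^{1/2}\big(\mathbb E[\mathcal N_{I_n}e^{2\alpha W_s}]\big)^{1/2}\le C_\alpha\sigma^{n/2}/\varepsilon .
$$
Summing over $n$, the total number $\mathcal N(s)$ of defects present at time $s$ satisfies
$$
\sup_{s\ge0}\ \mathbb E\big[\mathcal N(s)\,e^{\alpha W_s}\big]\le C_\alpha/\varepsilon . \tag{A8}
$$

### 5. Proof of (A3)

Split $H_x=H'+H''$ into the contributions from times before and after $(t-1)_+$. The Gaussian in $H'$ is bounded. The Cauchy–Schwarz inequality and (A8) give
$$
\mathbb E\sum_Z(H')^2\le C\varepsilon^2\sup_s\mathbb E\,\mathcal N(s)\le C\varepsilon .
$$

For $H''$, we use that for $s\le s'\le t$,
$$
\iint G_{t-s+\varepsilon^2}(x-z)\,G_{s'-s+n\varepsilon^2}(z-z')\,G_{t-s'+\varepsilon^2}(x-z')\,dz\,dz'\le C(t-s)^{-3/2}. \tag{A9}
$$
The right-hand side is integrable over $t-1\le s\le s'\le t$. By (A6), the defects created in $[(t-2)_+,t]$ therefore contribute at most $C\varepsilon$ to $\mathbb E\sum(H'')^2$.

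Finally, consider a defect created before $s_0=t-2$ and present at $s_0$. Condition on $\mathcal F_{s_0}$, write $W=W_{s_0}$, and sum over the chains starting from its carrier. By (A5), their expected number at time $s_0+1/2$ is at most $\exp\int_0^1R\le e^{CW}$. After that time, each mark contributes a kernel at most $CWG_{\varepsilon^2}$.

At least half a unit of time passes between $s_0+1/2$ and any $s\ge t-1$. Hence the conditional density of $(Z_s,Z_{s'})$ is at most
$$
Ce^{CW}\sum_{n\ge0}\frac{(CW)^n}{n!}\,G_{s'-s+n\varepsilon^2}(z-z').
$$
By (A9), $\mathbb E[(H'')^2\mid\mathcal F_{s_0}]\le C\varepsilon^2e^{CW}$. Summing over these defects with (A8) gives $C\varepsilon$. This proves (A3), and hence Proposition 3. ∎

## Appendix B: One-particle estimates

We prove Lemma 2, dropping the species index. We use two classical results for smooth bounded domains.

- The Neumann heat kernel is at most $CG_s(x-y)$ for $s\le1$ [18].
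- Bounded solutions of the heat equation with bounded source and compatible $C^2$ data are bounded in $W^{2,1}_p$, $p<\infty$, on unit time intervals. This holds for Dirichlet or Robin conditions on each boundary component. In three space dimensions, $W^{2,1}_{12}$ embeds in $C^{3/2,3/4}$ [19, Chs. II and IV].

### 1. The reservoir layer

Let $d_\Gamma=\operatorname{dist}(\cdot,\Gamma)$, and define the barrier
$$
b=\delta\big[5+(1-d_\Gamma/\delta)_+^2\big].
$$
For small $\delta$, we have $\Delta b\le3/\delta$ in the layer. Hence
$$
-\mathcal Ab\ge\delta\lambda_{\rm out}\ \text{ in }\mathbb X,\qquad \partial_\nu b=2\ \text{ on }\Gamma,\qquad \partial_\nu b=0\ \text{ on }\Sigma . \tag{B1}
$$

For $s\le1$, let $R=c_0\sqrt s$ with a small constant $c_0$, and put $\Psi=1-(1-d_\Gamma/R)_+^2$. On $\{d_\Gamma<R\}$ we have $-D\Delta\Psi\ge D/R^2\ge1/s$, and $\Psi=1$ elsewhere. Also, $\partial_\nu\Psi=-2/R$ on $\Gamma$.

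By (B1), $\Psi+b/R$ is a supersolution of $(s^{-1}-\mathcal A)v=s^{-1}$. Writing $P_s$ for the semigroup of $\mathcal A$, the solution of this equation is
$$
v=s^{-1}\int_0^\infty e^{-\tau/s}P_\tau1\,d\tau\ge(1-e^{-1})P_s1 .
$$
It follows that
$$
P_s1(x)\le C\delta/\sqrt s\qquad\text{if }d_\Gamma(x)\le\delta\text{ and }s\le1 . \tag{B2}
$$

**Proof of (i).** Reflected Brownian motion reaches $\Gamma$ by time $1/2$ with probability bounded below, uniformly in its starting point. For $p^0$ it is then removed. For $p$, by (B2), it is removed within a further time $1/2$ with probability at least $1/2$. This proves the first bound. The second follows from domination by the Neumann kernel, the semigroup property and the boundedness of $\mathbb X$.

**Proof of (ii).** The level sets $\{d=\rho\}$ with $\rho\le d_0$ are uniformly smooth compact surfaces. The integral of $G_s$ over each of them is thus at most $C/\sqrt s$. The coarea formula gives the second bound for $\psi=\mathbf 1_{[0,\rho]}$ with $\rho\le d_0$. For $\rho>d_0$, use $\int_{\mathbb X}G_s\le C\min(1,s^{-3/2})$. A general $\psi$ is a superposition of such indicators.

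**Proof of (iv).** The sources $r_{ij}$ are bounded, so $\tilde c$ is bounded by (18). The regularity of $\tilde c$ and $u$ follows from the parabolic estimates quoted above. The difference $e=c-\tilde c$ vanishes initially and satisfies
$$
(\partial_t-\mathcal A)e=\lambda_{\rm out}(g-\tilde c)=O(\delta)\,\lambda_{\rm out}.
$$
It obeys $|\partial_\nu e|\le C$ on $\Gamma$ and the homogeneous Robin condition on $\Sigma$. Comparison with (B1) gives $|e|\le Cb\le C\delta$.

### 2. Comparison with a half-space

It remains to prove (iii). The ball of radius $d/2$ around $y$ avoids the layer and lies in $\mathbb X$. If $d\le d_0$, it also lies in $\mathbb H$. Each of $p_s$, $q_s$ and $h_s$ has mass at most one and dominates the heat kernel killed on leaving this ball. That kernel has mass at least $1-Ce^{-d^2/Cs}$. This proves (20) for both $p$ and $h$, and it proves (21) for $s\ge1$.

For $s\le1$, we show that
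$$
\|p_s(y,\cdot)-h_s(y,\cdot)\|_{L^1}\le C\,(1+d^2/s)\big(s^{1/4}+\delta^{1/2}s^{-1/4}\big). \tag{B3}
$$
The geometric mean of (B3) and the bound $Ce^{-d^2/Cs}$ then gives (21).

Let $\phi$ be continuous with $|\phi|\le1$. Let $\bar\phi$ be the extension of $\phi|_{\mathbb H}$ that is even in the wall case and odd in the reservoir case. Put $\psi_\tau=q_\tau*\bar\phi$. Then
$$
\int h_s(y,z)\phi(z)\,dz=\psi_s(y),\qquad |\nabla\psi_\tau|\le C\tau^{-1/2},\qquad |\nabla^2\psi_\tau|\le C\tau^{-1}.
$$
Smoothness of the boundary gives $\operatorname{dist}(z,\partial\mathbb H)\le C|z-x_0|^2$ for $z\in\partial\mathbb X$ and for $z\in\mathbb X\setminus\mathbb H$. By (18),
$$
|P_s\phi-P_s\bar\phi|(y)\le2\int_{\mathbb X\setminus\mathbb H}p_s(y,z)\,dz\le C(s+d^2)/\sqrt s .
$$
It therefore suffices to estimate $P_s\bar\phi(y)-\psi_s(y)$.

**Wall case.** Setting $\kappa=0$ on $\Gamma$, Green's identity gives
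$$
P_s\bar\phi(y)-\psi_s(y)=-\int_0^s\!\!\int_{\partial\mathbb X}p_\tau(y,z)(D\partial_\nu+\kappa)\psi_{s-\tau}\,dS\,d\tau-\int_0^s\!\!\int_{\mathbb X}p_\tau(y,z)\lambda_{\rm out}\psi_{s-\tau}\,dz\,d\tau .
$$
The last term is bounded by the probability of reaching the layer before time $s$. The layer belongs to other boundary components, so this probability is $O(s)$.

The derivative of $\psi_\tau$ in the direction $\nu(x_0)$ vanishes on $\partial\mathbb H$. For $z\in\partial\mathbb X$ and $\tau\le1$, this gives
$$
|\partial_\nu\psi_\tau(z)|\le C\frac{|z-x_0|}{\sqrt\tau}+C\min\Big(\frac{|z-x_0|^2}{\tau},\frac1{\sqrt\tau}\Big)\le C|z-x_0|\,\tau^{-3/4}.
$$
By (18) and (19), the boundary term is at most
$$
C\int_0^s\tau^{-1/2}\big[1+(d+\sqrt s)(s-\tau)^{-3/4}\big]d\tau\le C(1+d/\sqrt s)\,s^{1/4}.
$$
This proves (B3) in the wall case.

**Reservoir case.** We may assume $(\delta+s)/\sqrt s\le1/2$, since otherwise (B3) is trivial. Let $X$ be a free Brownian motion with generator $D\Delta$, started at $y$. Let $T_\delta$ be the first time at which $d(X)\le\delta$. The strong Markov property gives
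$$
P_s\bar\phi(y)-\psi_s(y)=\mathbb E\big[(P_{s-T_\delta}\bar\phi-\psi_{s-T_\delta})(X_{T_\delta});\ T_\delta<s\big].
$$
Both functions in the expectation are bounded in absolute value by
$$
C\min\Big(1,\ \frac{\delta+|X_{T_\delta}-x_0|^2}{\sqrt{s-T_\delta}}\Big).
$$
For $\psi$, this holds because it vanishes on $\partial\mathbb H$. For $P\bar\phi$, it follows from (B2) near the component containing $x_0$, and it is trivial near the other components.

Let $\tau=(\delta+s)\sqrt s\le s/2$. The Markov property at time $s-\tau$ and (19) give
$$
\mathbb P(s-\tau\le T_\delta<s)\le C\int_{\mathbb X}G_s(y-z)\,e^{-(d(z)-\delta)_+^2/C\tau}\,dz\le C\,\frac{\delta+\sqrt\tau}{\sqrt s}.
$$
Moreover, $\mathbb E|X_{T_\delta\wedge s}-x_0|^2\le C(d^2+s)$. Splitting the expectation at $T_\delta=s-\tau$ yields
$$
|P_s\bar\phi(y)-\psi_s(y)|\le C\frac{\delta+\sqrt\tau}{\sqrt s}+C\frac{\delta+s+d^2}{\sqrt\tau}\le C\Big(1+\frac{d^2}s\Big)\Big(\frac{\delta+s}{\sqrt s}\Big)^{1/2}.
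$$
This proves (B3) and completes the proof of Lemma 2. ∎
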